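# A Contraposition-Based λ-Calculus for Full Second-Order Linear Logic with Fixed Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barenbaum, Bonelli and Lerena defined $\lambda_{\mathsf{MELL}}$, a single-conclusion λ-calculus for classical multiplicative exponential linear logic, around an operation called contra-substitution. They proved it sound, complete, strongly normalizing and confluent, and left additives, quantifiers and fixed points for future work. We extend their theorem to all three at once. The resulting calculus is conservative over $\lambda_{\mathsf{MELL}}$, it proves exactly the sequents of full second-order linear logic with least and greatest fixed points, and its normal terms yield cut-free proofs. With additives, structural equivalence has to duplicate and merge arbitrary subterms, and we show that it then ceases to be a strong bisimulation. Reduction modulo this equivalence is nevertheless strongly normalizing and confluent. We also prove that structural equivalence and conversion are decidable.

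## 1 Introduction

Negation in classical linear logic [11] is involutive, so a proof of $B$ from $A$ is also a proof of $A^\perp$ from $B^\perp$. Sequent calculi and proof-nets have this symmetry built in. A λ-term has one distinguished output, and in a λ-calculus the symmetry has to be computed.

**Contraposition in $\lambda_{\mathsf{MELL}}$.** Barenbaum, Bonelli and Lerena [4] compute it by *contra-substitution*. Given $t:B$ with a linear variable $a:A$, and given $k:B^\perp$, they build $t\{a\backslash k\}:A^\perp$ by reversing the path from the root of $t$ to $a$. Write $t ↯ s:\bot$ for the contradiction between terms of dual types, and $\star$ for the proof of $1$. For $c:\bot$, put $\kappa a.c:=c\{a\backslash\star\}$. Their calculus reduces modulo a *structural equivalence* whose central law is
$$(\kappa a.c) ↯ r\equiv c\{a:=r\}.\tag{split}$$
They show that this equivalence is a strong bisimulation: equivalent terms match each other's steps one for one. Their proofs of strong normalization and confluence both use this fact.

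**Tensions Between Contraposition and the Additives.** The two components of an additive pair share their linear variables, so there may be several paths to $a$. Then (split), read from left to right, copies $r$ with all its redexes. Read backwards, it merges copies. Strong bisimulation fails as a result. With the usual rule for $\top$ there may be no path at all, and even termination fails (Prop. 8). The authors of [4] identify additives and fixed points as the difficult extensions, and expect quantifiers to be routine.

**Towards a Calculus for the Full Logic.** We let contra-substitution follow all paths to $a$, and let the term for $\top$ record what it absorbs. Two invariants of equivalence classes then replace strong bisimulation. The first is a sum of *slices*, in which all additive sharing is undone, and it gives termination. The second is a *complete development*, which contracts all cuts at once, including those hidden behind case distinctions. It gives confluence.

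**Summary of contributions.** Let $\mu\mathsf{LL}$ be second-order propositional linear logic with all connectives and units, and with least and greatest fixed points. We define a single-conclusion calculus $\lambda_{\mu\mathsf{LL}}$ and prove the following.

**Theorem 1.**

1. $\lambda_{\mu\mathsf{LL}}$ is sound and complete for $\mu\mathsf{LL}$, and its normal terms yield cut-free proofs.
2. Contra-substitution is defined at every free linear variable of every typed term. It respects typing, structural equivalence and reduction, and is involutive up to structural equivalence.
3. Reduction modulo structural equivalence preserves types, and is strongly normalizing and confluent.
4. Normal forms are computable. Structural equivalence and conversion are decidable.
5. On the terms of $\lambda_{\mathsf{MELL}}$, structural equivalence and reduction are exactly those of [4].

By item 5, the strong normalization and confluence results of [4] are special cases. Item 4 is not considered in [4]. Proofs are in the appendix.

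## 2 Preliminaries

The **formulae** of $\mu\mathsf{LL}$ are
$$\begin{aligned}A,B,G::={}&X\mid X^\perp\mid 1\mid\bot\mid A\otimes B\mid A⅋B\mid 0\mid\top\mid A\oplus B\mid A\,\&\,B\\ \mid{}&{!A}\mid{?A}\mid\exists X.A\mid\forall X.A\mid\mu X.G\mid\nu X.G,\end{aligned}$$
where $X^\perp$ is not free in the body $G$ of a fixed point. We write $A[B]$ for the result of replacing $X$ by $B$ and $X^\perp$ by $B^\perp$. Negation is the De Morgan involution, with $(\nu X.G)^\perp=\mu X.(G^\perp[X^\perp])$. We put $A\multimap B:=A^\perp⅋B$. A *unit type* is $1$ or $\bot$.

The one-sided sequent calculus has the usual rules of $\mathsf{MELL}$: axiom, cut, $1$, $\bot$, $\otimes$, $⅋$, promotion, weakening, dereliction and contraction. It also has
$$\frac{}{\vdash\Gamma,\top}\qquad\frac{\vdash\Gamma,A\quad\vdash\Gamma,B}{\vdash\Gamma,A\,\&\,B}\qquad\frac{\vdash\Gamma,A_i}{\vdash\Gamma,A_1\oplus A_2}\qquad\frac{\vdash\Gamma,A}{\vdash\Gamma,\forall X.A}\qquad\frac{\vdash\Gamma,A[B]}{\vdash\Gamma,\exists X.A}$$
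$$\frac{\vdash\Gamma,G[\mu X.G]}{\vdash\Gamma,\mu X.G}\qquad\frac{\vdash\Gamma,S\qquad\vdash{?\Sigma},S^\perp,G[S]}{\vdash\Gamma,{?\Sigma},\nu X.G}$$
with $X$ not free in $\Gamma$ in the rule for $\forall$. The fixed point rules are those of Baelde [3], with the context $?\Sigma$ of Ehrhard and Jafarrahmani [10].

## 3 A Contraposition-Based Calculus for $\mu\mathsf{LL}$

Let $a,b,z$ range over linear variables and $u$ over unrestricted ones. Judgements have the form $\Delta;\Gamma\vdash t:A$, with $\Delta$ unrestricted and $\Gamma$ linear. A *command* $c$ is a term of type $\bot$.

Each type $P$ below has **constructors** $K$, with argument types $(A_1,\dots,A_n)$, and a list of **patterns** $p_i$. For every constructor of $P$ we put $A_0:=P^\perp$.

| $P$ | Constructors | Patterns |
|---|---|---|
| $A\otimes B$ | $\mathsf{pair}:(A,B)$ | $\langle a{:}A,b{:}B\rangle$ |
| $B_1\oplus B_2$ | $\mathsf{in}_i:(B_i)$ | $\mathsf{in}_1(a{:}B_1)$, $\mathsf{in}_2(a{:}B_2)$ |
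| $\exists X.A$ | $\mathsf{pack}_B:(A[B])$ | $\mathsf{pack}(X,a{:}A)$ |
| $!A$ | $\mathsf{box}[a.c]:()$ | $!(u{:}A)$ |
| $\nu X.G$ | $\mathsf{coit}[X,u,a.e]:(S)$ | $\mathsf{out}(b{:}G[\nu X.G])$ |
| $\top$ | $\mathsf{top}:(A)$, for any $A$ | none |
| $1$ | none | $\star$ |

The *body* of a box must satisfy $\Delta;a:A^\perp\vdash c:\bot$. The body of a coiterator must satisfy $\Delta,u:S\multimap X;\,a:S\vdash e:G$, with $X$ not free in $\Delta,S$. This is coiteration in the style of Mendler [13].

The **terms** are
$$t,s,r,k::=a\mid u\mid\star\mid t ↯ s\mid K^j(t_0,\dots,t_n)\mid\lambda\{p_i\Rightarrow c_i\}\mid\mathsf{case}\ r\ \{p_i\Rightarrow t_i\}.$$
In $K^j(\vec t)$ we have $0\le j\le n$, and the entry $t_j$ is *absent*. When $\vec t$ is a complete list, the notation drops $t_j$. The typing rules are
$$\frac{}{\Delta;a:A\vdash a:A}\qquad\frac{}{\Delta,u:A;\cdot\vdash u:A}\qquad\frac{}{\Delta;\cdot\vdash\star:1}$$
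$$\frac{\Delta;\Gamma\vdash t:A\quad\Delta;\Gamma'\vdash s:A^\perp}{\Delta;\Gamma,\Gamma'\vdash t ↯ s:\bot}\qquad\frac{(\Delta;\Gamma_i\vdash t_i:A_i)_{i\ne j}}{\Delta;(\Gamma_i)_{i\ne j}\vdash K^j(\vec t):A_j^\perp}$$
$$\frac{(\Delta;\Gamma,p_i\vdash c_i:\bot)_i}{\Delta;\Gamma\vdash\lambda\{p_i\Rightarrow c_i\}:P^\perp}\qquad\frac{\Delta;\Gamma'\vdash r:P\quad(\Delta;\Gamma,p_i\vdash t_i:C)_i}{\Delta;\Gamma,\Gamma'\vdash\mathsf{case}\ r\ \{p_i\Rightarrow t_i\}:C}$$
In the last two rules $P\ne\top$, the $p_i$ are all the patterns of $P$, and each pattern adds its variables to the appropriate environment. A type variable bound by a pattern is not free in $\Delta,\Gamma,C$.

For $P=1$ there is no abstraction: $\lambda\{\star\Rightarrow c\}$ is notation for $c$ itself. We write $t[p:=r]$ for $\mathsf{case}\ r\ \{p\Rightarrow t\}$. All terms are typed, constructors and patterns carry their types, and bound variables are chosen fresh. The free linear variables of $t$ are exactly those of $\Gamma$.

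**Discussion.** The index $j$ says which port of a constructor is the output. Thus $\mathsf{pair}^0$ is pairing, $\mathsf{pair}^2(s,t,-)$ is the application $s\bullet t$, and $\mathsf{pair}^1$ is the contra-application of [4]. Likewise $\mathsf{in}_i^1$ is projection, $\mathsf{pack}_B^1$ is type application, $\mathsf{top}^1$ is *ex falso*, and $\mathsf{coit}^1$ is iteration over an inductive type. The additive pair $(t_1,t_2)$ is $\lambda\{\mathsf{in}_i\,b\Rightarrow t_i ↯ b\}$.

**Substitution and contra-substitution.** A substitution $\sigma$ may replace types, linear variables and unrestricted variables, the last by terms without free linear variables. Substitution and weakening of $\Delta$ preserve typing, by the usual induction.

**Definition 2 (Contra-substitution).** Let $a$ be free in the term on the left. We write $a\in t$ for "$a$ is free in $t$".
$$\begin{aligned}
a\{a\backslash k\}&:=k\\
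(t ↯ s)\{a\backslash k\},\ (s ↯ t)\{a\backslash k\}&:=t\{a\backslash s\}[\star:=k]&&(a\in t)\\
K^j(\vec t)\{a\backslash t_j\}&:=t_m\{a\backslash K^m(\vec t)\}&&(a\in t_m,\ m\ne j)\\
\lambda\{p_i\Rightarrow c_i\}\{a\backslash k\}&:=\mathsf{case}\ k\ \{p_i\Rightarrow c_i\{a\backslash\star\}\}\\
(\mathsf{case}\ r\ \{p_i\Rightarrow t_i\})\{a\backslash k\}&:=\mathsf{case}\ r\ \{p_i\Rightarrow t_i\{a\backslash k\}\}&&(a\in t_i)\\
(\mathsf{case}\ r\ \{p_i\Rightarrow t_i\})\{a\backslash k\}&:=r\{a\backslash\lambda\{p_i\Rightarrow t_i ↯ k\}\}&&(a\in r)
\end{aligned}$$

If $a$ is free in one branch, it is free in all of them, and it is never free in a body. So exactly one clause applies. As before, $\kappa a.c:=c\{a\backslash\star\}$.

**Lemma 3** [App. A]. If $\Delta;\Gamma,a:A\vdash t:B$ and $\Delta;\Gamma'\vdash k:B^\perp$, then $\Delta;\Gamma,\Gamma'\vdash t\{a\backslash k\}:A^\perp$. If $\sigma$ does not mention $a$, then $(t\{a\backslash k\})\sigma=(t\sigma)\{a\backslash k\sigma\}$. In particular, $t\{a\backslash k\}=t\{a\backslash b\}\{b:=k\}$ for fresh $b$.

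### 3.1 Structural Equivalence

A **frame** $F$ is a single term former in which holes replace either one argument or all the branches. An argument is a side of $↯$, an entry of a constructor, or a scrutinee. Bodies are never holes. A frame has one or two holes, and $F\langle t_i\rangle_i$ denotes their filling. A **case frame** $M$ is one of the form $\mathsf{case}\ r\ \{q_j\Rightarrow\Box\}$.

**Definition 4 (Structural equivalence).** The relation $\equiv$ is the least congruence containing the following axioms, whose two sides must have the same judgement.
$$\begin{aligned}
F\langle M\langle t_{ij}\rangle_j\rangle_i&\equiv M\langle F\langle t_{ij}\rangle_i\rangle_j&&\text{(Prop)}\\
t ↯ s&\equiv s ↯ t&&\text{(Sym)}\\
K^i(\vec t) ↯ t_i&\equiv K^j(\vec t) ↯ t_j&&\text{(Rot)}\\
\lambda\{p_i\Rightarrow c_i\} ↯ r&\equiv\mathsf{case}\ r\ \{p_i\Rightarrow c_i\}&&\text{(Abs)}\\
t[\star:=\star]&\equiv t&&\text{(U1)}\\
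t[\star:=s]&\equiv s[\star:=t]&&\text{(U2)}
\end{aligned}$$
In (Prop), neither frame binds a term or type variable that is free in the other.

For $P=1$, (Abs) reads $c ↯ r\equiv c[\star:=r]$, so $c ↯\star\equiv c$. The relation $\equiv$ is closed under substitution. When $M$ has two branches, (Prop) duplicates the subterms of $F$.

**Lemma 5 (Contraposition)** [App. A]. Let $b$ be fresh.

1. $t\{a:=M\langle s_j\rangle_j\}\equiv M\langle t\{a:=s_j\}\rangle_j$ and $t\{a\backslash M\langle k_j\rangle_j\}\equiv M\langle t\{a\backslash k_j\}\rangle_j$.
2. $t\{a\backslash k\} ↯ r\equiv t\{a:=r\} ↯ k$. In particular, (split) holds.
3. If $t\equiv t'$ and $k\equiv k'$, then $t\{a\backslash k\}\equiv t'\{a\backslash k'\}$.
4. $\kappa b.(t ↯ b)\equiv t$ and $\kappa a.(t ↯ k)\equiv t\{a\backslash k\}$ for $a\in t$. Hence $t ↯ b\equiv s ↯ b$ implies $t\equiv s$, and $t\{a\backslash b\}\{b\backslash a\}\equiv t$.

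### 3.2 Reduction Semantics

An **introduction** is a term $w=K^0(\vec t)$ or an abstraction $v=\lambda\{p_i\Rightarrow c_i\}$ with $P\ne1$. No introduction has a unit type. If $K\ne\mathsf{top}$, then $w$ selects one pattern $p_{i(w)}$ of its type and a substitution $\sigma_w$:

| $K$ | $p_{i(w)}$ | $\sigma_w$ |
|---|---|---|
| $\mathsf{pair}$ | $\langle a,b\rangle$ | $a:=t_1,\ b:=t_2$ |
| $\mathsf{in}_i$ | $\mathsf{in}_i\,a$ | $a:=t_1$ |
| $\mathsf{pack}_B$ | $\mathsf{pack}(X,a)$ | $X:=B,\ a:=t_1$ |
| $\mathsf{box}[a.c]$ | $!u$ | $u:=\kappa a.c$ |
| $\mathsf{coit}[X,u,a.e]$ | $\mathsf{out}\,b$ | $b:=e\{X:=\nu X.G,\ u:=f_K,\ a:=t_1\}$ |

Here $f_K:=\lambda\{\langle a,b\rangle\Rightarrow K^0(-,a) ↯ b\}$ has type $S\multimap\nu X.G$. For $v=\lambda\{p_i\Rightarrow c_i\}$ of the type dual to that of $w$, put $\beta(v,w):=c_{i(w)}\sigma_w$.

**Definition 6 (Reduction).** *Pre-reduction* $\to^-$ is the closure under all contexts of
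$$\begin{aligned}\mathsf{case}\ w\ \{p_i\Rightarrow t_i\}&\mapsto t_{i(w)}\sigma_w&&(\beta^+)\\ K^j(\vec t)&\mapsto\kappa b.\,\beta(v,K^0(\vec t))&&(\beta^-)\end{aligned}$$
where, in $(\beta^-)$, $j\ge1$, $t_0=v$ is an abstraction, and $t_j$ is a fresh variable $b$. *Reduction* $\to$ is the composite ${\equiv}\,{\to^-}\,{\equiv}$. We write $\twoheadrightarrow$ for the transitive closure of ${\to}\cup{\equiv}$, and call the equivalence it generates *conversion*.

By (Abs), $v ↯ w\to\beta(v,w)$.

**Lemma 7** [App. A]. If $t\to s$, then $s$ has the same judgement as $t$. Moreover, $t\sigma\to s\sigma$ and $t\{a\backslash k\}\to^+s\{a\backslash k\}$.

**Discussion.** One would like to keep both strong bisimulation and the premise-free rule for $\top$. Each conflicts with (split), independently of our other design choices.

**Proposition 8 (Obstructions)** [App. A]. Consider any extension of $\lambda_{\mathsf{MELL}}$ with ordinary substitution, an operation $\kappa$ and an equivalence $\sim$ satisfying (split), and a context-closed pre-reduction extending that of $\lambda_{\mathsf{MELL}}$. Let $c$ be a command whose linear environment contains $a:X$.

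1. If $a$ does not occur in $c$, then reduction modulo $\sim$ has a loop.
2. Suppose that each term has bounded pre-reduction length, and that a contradiction between terms of atomic type pre-reduces only inside its two sides. If $a$ occurs twice in $c$, then $\sim$ is not a strong bisimulation.

### 3.3 Strong Normalization

**Sliced nets.** A *slice* is a finite graph of cells, named free ports and wires. A wire joins two ports. Each port carries at most one wire, possibly none. A *net* is a non-empty finite formal sum, with multiplicities, of slices having the same free ports. Nets are untyped, and no correctness criterion is imposed.

A *variable cell* $u$ has one port. Every other cell has a principal port and some auxiliary ports:

- $\mathsf{pair}$ and $\overline{\mathsf{pair}}$ have two;
- $\mathsf{in}_i$, $\overline{\mathsf{in}}_i$, $\mathsf{pack}$, $\overline{\mathsf{pack}}$, $\mathsf{top}$, $\mathsf{out}$ and $\mathsf{coit}[u.B]$ have one;
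- $?u$ and $\mathsf{box}[B]$ have none.

Here $B$ is a nested net. In a box it has one free port. In a coiterator it has two, called *seed* and *result*, and $u$ is bound in it. A cell $?u$ binds $u$ throughout its slice, nested nets included, and distinct cells bind distinct names. Nets are taken up to isomorphism and renaming of bound names.

A net is *closed* if it has no free names, and *pointed* if it has exactly one free port. Let $\varepsilon$ be the pointed slice with no cells and no wires.

The *gluing* $N\cdot N'$ identifies designated free ports in pairs, removes them and concatenates their wires. A chain of wires disappears if it forms a loop or ends at a removed port. Gluing distributes over sums. For pointed $B$, the net $N\{u:=B\}$ is obtained by gluing a copy of $B$ in place of every cell $u$, expanding sums at the depth of that cell.

A *cut* is one of the following pairs of cells, joined by their principal ports. Let $R$ be the rest of the slice, with free ports in place of the auxiliary ports of the two cells. The *contractum* is as follows.

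- For $K$ and $\overline K$, it is $R$ with corresponding auxiliary ports glued together.
- For $\mathsf{box}[B]$ and $?u$, it is $R\{u:=B\{u:=\varepsilon\}\}$.
- For $\mathsf{coit}[u.B]$ and $\mathsf{out}$, it is $R\cdot B\{u:=W_B\}$. The seed is glued to the auxiliary port of $\mathsf{coit}$, and the result to that of $\mathsf{out}$.

The slice $W_B$ is a $\overline{\mathsf{pair}}$ cell, pointed at its principal port, whose auxiliary ports are wired to the auxiliary and the principal port of a cell $\mathsf{coit}[u.B]$, in that order. The remaining $?$-cells keep their scope over the whole contractum.

We write $N\rightsquigarrow N'$ if one summand, at any depth, is replaced by the contractum of one of its cuts. A mismatched pair such as $\mathsf{in}_1,\overline{\mathsf{in}}_2$ is not a cut. We write $N\sqsupseteq N'$ if $N'$ results from $N$ by deleting wires and summands at any depth, leaving every sum non-empty.

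**The net of a term.** The net $\mathcal N(t)$ has a free port for each free linear variable, and an output port $o$.

- $\mathcal N(a)$ is a wire from $a$ to $o$, $\mathcal N(u)$ is a cell $u$ wired to $o$, and $\mathcal N(\star)=\varepsilon$.
- $\mathcal N(t ↯ s)$ glues the two outputs together and has a new unwired $o$.
- $\mathcal N(K^j(\vec t))$ has a cell for $K$, whose port $0$ is principal. Port $j$ is wired to $o$, and each other port $i$ is glued to the output of $\mathcal N(t_i)$. A box contains $\mathcal N(c)$ with its output removed. A coiterator contains $\mathcal N(e)$, with seed $a$ and result $o$.
- $\mathcal N(\lambda\{p_i\Rightarrow c_i\})$ is a sum over $i$. Its $i$-th part adds to $\mathcal N(c_i)$ the cell of $p_i$, which is $\overline K$, $?u$ or $\mathsf{out}$. The auxiliary ports are glued to the linear variables of $p_i$, the old output is removed, and the principal port is wired to $o$.
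- $\mathcal N(\mathsf{case}\ r\ \{p_i\Rightarrow t_i\})$ is the same sum, except that the output of $\mathcal N(t_i)$ is kept and the principal port is glued to the output of $\mathcal N(r)$. For the pattern $\star$ there is no cell: we juxtapose the two nets and remove the output of $\mathcal N(r)$.

In every clause, if the term has a unit type, we delete the wire at $o$.

**Lemma 9 (Simulation)** [App. B]. If $t\equiv s$, then $\mathcal N(t)=\mathcal N(s)$. If $t\to s$, then $\mathcal N(t)\rightsquigarrow^+N\sqsupseteq\mathcal N(s)$ for some $N$.

**Reducibility candidates.** For closed pointed slices, let $x\perp y$ mean that $x\cdot y$ is strongly normalizing (SN). A *candidate* is a set $\mathcal X$ of such slices with $\mathcal X=\mathcal X^{\perp\perp}$ and with $\mathcal X,\mathcal X^\perp$ non-empty. For a net $B$, we write $B\subseteq\mathcal X$ if all its summands belong to $\mathcal X$. We write $K(\vec x)$ for a cell pointed at its principal port, with $\vec x$ glued to its auxiliary ports.

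Given an assignment $\rho$ of candidates to type variables, put $[\![X]\!]=\rho(X)$ and
$$\begin{aligned}
[\![1]\!]&=\{\varepsilon\}^{\perp\perp},\qquad[\![\top]\!]=\{\varepsilon\}^\perp,\\
[\![A\otimes B]\!]&=\{\mathsf{pair}(x,y)\mid x\in[\![A]\!],\ y\in[\![B]\!]\}^{\perp\perp},\\
[\![A_1\oplus A_2]\!]&=\{\mathsf{in}_i(x)\mid i\in\{1,2\},\ x\in[\![A_i]\!]\}^{\perp\perp},\\
[\![\exists X.A]\!]&=\{\mathsf{pack}(x)\mid x\in[\![A]\!]_{X\mapsto\mathcal X}\text{ for some candidate }\mathcal X\}^{\perp\perp},\\
[\![!A]\!]&=\{\mathsf{box}[B]\mid B\subseteq[\![A]\!]\}^{\perp\perp},\\
[\![\nu X.G]\!]&=\operatorname{gfp}\Phi,\quad\text{where }\Phi(\mathcal X)=\{\mathsf{out}(y)\mid y\in[\![G]\!]_{X\mapsto\mathcal X}^\perp\}^\perp.
\end{aligned}$$
The remaining formulae are interpreted by $[\![A^\perp]\!]=[\![A]\!]^\perp$.

An assignment $\theta$ is *compatible* with $\Delta;\Gamma$ if it sends each $u:A$ to a net contained in $[\![A]\!]$ and each $a:A$ to a slice in $[\![A]\!]$. It acts on nets by substitution and gluing.

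**Theorem 10 (Adequacy)** [App. B]. If $\Delta;\Gamma\vdash t:A$, then $\mathcal N(t)\theta\subseteq[\![A]\!]$ for every $\rho$ and every compatible $\theta$. Consequently, $\to$ is strongly normalizing.

### 3.4 Confluence

Every term is uniquely of the form $L\langle\ell_n\rangle_n$, where $L$ is a tree of case frames and no $\ell_n$ is a case. We call the $\ell_n$ its *leaves*. A **marked term** $T$ is a term $|T|$ in which some of the leaves that are introductions are underlined. Substitution preserves underlines and creates none.

For $T=L\langle\ell_m\rangle_m$ and $U=L'\langle\ell'_n\rangle_n$ of dual types, define the command
$$T\bowtie U:=L\langle L'\langle\ell_m\bowtie\ell'_n\rangle_n\rangle_m.$$
On leaves, $\underline v\bowtie\underline w=\underline w\bowtie\underline v:=\beta(v,w)$, and otherwise $\ell\bowtie\ell':=|\ell| ↯|\ell'|$.

The **development** $D(t)$ is the following marked term, where $d(t):=|D(t)|$.

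- Variables and $\star$ are unchanged.
- In an introduction, replace each immediate subterm $s$, bodies included, by $d(s)$, and underline the result.
- $D(t ↯ s):=D(t)\bowtie D(s)$.
- For $j\ge1$, $D(K^j(\vec t)):=\kappa b.(D(t_0)\bowtie\underline{w[b]})$. Here $w[k]$ is the introduction of $K$ with $k$ as entry $j$, and with $d$ applied to the other entries and to the body.
- $D(\mathsf{case}\ r\ \{p_i\Rightarrow t_i\})$ is $D(r)$ with each leaf $\underline w$ replaced by $D(t_{i(w)})\sigma_w$, and each other leaf $\ell$ replaced by $\mathsf{case}\ \ell\ \{p_i\Rightarrow D(t_i)\}$.

**Theorem 11 (Developments)** [App. C]. If $t\equiv s$, then $d(t)\equiv d(s)$. Moreover, $t\twoheadrightarrow d(t)$, and $t\to s$ implies $s\twoheadrightarrow d(t)$.

Thus $d(t)$ is a common reduct of all one-step reducts of $t$. Theorem 10 and Newman's Lemma, applied to $\equiv$-classes, give **confluence**.

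**Proposition 12** [App. C]. Structural equivalence is decidable, and iterating $d$ computes normal forms. Hence conversion is decidable.

## 4 Translations

**Embedding $\lambda_{\mathsf{MELL}}$.** The terms of [4], taken with their typing derivations, are our terms over $\mathsf{MELL}$ formulae, with one additional former $c\blacktriangleright^as$. That former is structurally equivalent in [4] to $\mathsf{box}[a.c]^0 ↯ s$, and we read it as an abbreviation of this term.

**Proposition 13 (Conservativity)** [App. D]. The terms of $\lambda_{\mathsf{MELL}}$ are closed under $\equiv$ and $\to$. On these terms, the two relations coincide with the structural equivalence and the reduction of [4].

**Sequent proofs.**

**Proposition 14 (Soundness and Completeness)** [App. D]. The following are equivalent:

1. $\vdash{?\Delta^\perp},\Gamma^\perp,A$ is provable in $\mu\mathsf{LL}$;
2. $\Delta;\Gamma\vdash t:A$ for some $t$;
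3. $\Delta;\Gamma\vdash t:A$ for some normal $t$;
4. $\vdash{?\Delta^\perp},\Gamma^\perp,A$ has a cut-free proof.

The cut-free proof is built by structural recursion on the normal term.

The five items of Theorem 1 are, in order, Prop. 14; Lemmas 3, 5 and 7; Lemma 7 with Theorems 10 and 11; Prop. 12; and Prop. 13.

## 5 Related Work and Conclusions

**Proofs-as-Functions.** Contra-substitution, the law (split), and the calculus that we extend are due to Barenbaum, Bonelli and Lerena [4]. Bierman's calculus for classical linear logic [5] uses multiple conclusions. Dividing connectives into constructors and patterns comes from the sequent-based calculi of Curien and Herbelin [7] and Munch-Maccagnoni [14], where the binder corresponding to $\kappa$ is primitive. For non-linear classical logic with fixed points, Kimura and Tatsuta [12] prove strong normalization, and confluence under call-by-name or call-by-value. Devesas Campos and Fiore [8] prove strong normalization with Mendler's rules. No evaluation order is imposed here.

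**Sequent Proofs and Nets.** Slices and reducibility by orthogonality go back to Girard [11]. Pagani and Tortora de Falco [15] use sliced structures to prove strong normalization of second-order linear logic. Accattoli [1] treats exponential cuts as substitutions and gives a reducibility proof that needs no confluence. Our Theorem 10 follows these ideas and interprets fixed points as Mendler [13] and Baelde [3] do.

For the multiplicative-additive fragment, Cockett and Pastro [6] and Di Guardia and Laurent [9] establish confluence of cut elimination modulo commutations. Baelde [3] proves cut elimination with fixed points and first-order structure, without second-order quantifiers or primitive exponentials. Bauer and Saurin [2] treat exponentials and fixed points in non-wellfounded proofs, where reduction is infinitary.

Using a complete development as the common reduct is Takahashi's method [16]. What Theorem 11 adds is its invariance under an equivalence that copies and merges redexes. We know of no earlier strong normalization and confluence theorem modulo such an equivalence for all of $\mu\mathsf{LL}$.

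**Future Work.** We have not treated general η-laws. In particular, $\top$ is not terminal, and the terms it absorbs remain in normal forms, although they disappear from the associated cut-free proofs. First-order predicates, and the complexity of the problems in Prop. 12, are also left open.

## Appendix A. Equivalence and Reduction

**Proof of Lemma 3.** Use induction on $t$. In each clause of Def. 2, the new second argument has the type dual to that of the subterm containing $a$, and the linear variables other than $a$ are merely redistributed. Where $k$ is copied, the copies lie in branches that share their environment. The conditions on type variables hold by freshness. A substitution not mentioning $a$ does not change which clause applies. ∎

For each frame $F$ and each $k$ of the type dual to that of $F$, define $H$ and $k'$ as follows.

| $F$ | $H$ | $k'$ |
|---|---|---|
| $\Box ↯ s$ or $s ↯\Box$ | $\Box[\star:=k]$ | $s$ |
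| $K^j(\vec t)$, hole at entry $m$ | $\Box$ | $K^m(\vec t)$ with $t_j=k$ |
| $\lambda\{p_i\Rightarrow\Box\}$ | $\mathsf{case}\ k\ \{p_i\Rightarrow\Box\}$ | $\star$ |
| $\mathsf{case}\ r\ \{p_i\Rightarrow\Box\}$ | $F$ | $k$ |
| $\mathsf{case}\ \Box\ \{p_i\Rightarrow s_i\}$ | $\Box$ | $\lambda\{p_i\Rightarrow s_i ↯ k\}$ |

So $H$ is a bare hole or a case frame, and neither $H$ nor $k'$ depends on what fills $F$. We have
$$F\langle t_i\rangle_i ↯ k\equiv H\langle t_i ↯ k'\rangle_i,\qquad F\langle t_i\rangle_i\{a\backslash k\}=H\langle t_i\{a\backslash k'\}\rangle_i\quad(a\in t_i).\tag{1}$$
The second equation is Def. 2. Up to (Sym) and (U1), the first follows in the five rows from (Abs), (Rot), (Abs), (Prop), and (Prop) with (Abs).

Every term $t\ne a$ with $a\in t$ has the form $F\langle t_i\rangle_i$, with $a$ in every $t_i$ and not in $F$. The inductions below use this decomposition.

**Proof of Lemma 5.** *Item 1.* The first equation follows by induction on $t$, using (Prop). The second follows from the first and Lemma 3.

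*Item 2.* The case $t=a$ is (Sym). Otherwise, (1), (Prop) and the induction hypothesis give
$$H\langle t_i\{a\backslash k'\}\rangle_i ↯ r\equiv H\langle t_i\{a\backslash k'\} ↯ r\rangle_i\equiv H\langle t_i\{a:=r\} ↯ k'\rangle_i\equiv t\{a:=r\} ↯ k.$$

*Item 3.* Compatibility in $k$ follows from Lemma 3. For $t$, consider one use of an axiom and argue by induction on its depth. If it lies in some $t_i$, use (1) and the induction hypothesis. If it lies in $F$, then $H$ and $k'$ change only by equivalent subterms. At the root we check each axiom.

- **(Sym), (U1).** These are immediate.
- **(Rot).** If $a\in t_m$, both sides become $t_m\{a\backslash K^m(\vec t)\}[\star:=k]$.
- **(U2).** By symmetry assume $a\in t$. The sides become $t\{a\backslash k\}[\star:=s]$ and $t\{a\backslash s ↯ k\}$. Use item 1 and $k[\star:=s]\equiv s ↯ k$.
- **(Abs), $a\in r$.** The sides become $r\{a\backslash\lambda\{p_i\Rightarrow c_i\}\}[\star:=k]$ and $r\{a\backslash\lambda\{p_i\Rightarrow c_i ↯ k\}\}$. Use item 1, (Prop), and $c_i[\star:=k]\equiv c_i ↯ k$.
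- **(Abs), $a\in c_i$.** For $P\ne1$ the sides become $(\mathsf{case}\ r\ \{p_i\Rightarrow c_i\{a\backslash\star\}\})[\star:=k]$ and $\mathsf{case}\ r\ \{p_i\Rightarrow c_i\{a\backslash k\}\}$. Use (Prop), item 1, and $\star[\star:=k]\equiv k$. For $P=1$ they become $c\{a\backslash r\}[\star:=k]$ and $c\{a\backslash k\}[\star:=r]$. Use item 1 and (U2).

For **(Prop)**, let $M=\mathsf{case}\ r\ \{q_j\Rightarrow\Box\}$. There are three positions for $a$.

- If $a\in t_{ij}$, the sides become $H\langle M\langle t_{ij}\{a\backslash k'\}\rangle_j\rangle_i$ and $M\langle H\langle t_{ij}\{a\backslash k'\}\rangle_i\rangle_j$. Use (Prop).
- If $a\in r$, the left side becomes $H\langle r\{a\backslash\lambda\{q_j\Rightarrow t_{ij} ↯ k'\}\}\rangle_i$. By (1), the right side becomes a term equivalent to $r\{a\backslash\lambda\{q_j\Rightarrow H\langle t_{ij} ↯ k'\rangle_i\}\}$. Move $H$ outwards by (Prop) and item 1.
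- Let $a\in F$. If $F$ is a case frame, exchange the roles of $F$ and $M$ in the preceding case. Otherwise $F$ has one hole and binds nothing at it. Then $F\langle s\rangle\{a\backslash k\}=F\langle b\rangle\{a\backslash k\}\{b:=s\}$, and item 1 applies.

*Item 4.* The first two equations are Def. 2 and (U1). For their consequences, apply $\kappa b$, using item 3, to $t ↯ b\equiv s ↯ b$ and to $t\{a\backslash b\} ↯ a\equiv t ↯ b$. ∎

**Proof of Lemma 7.** Each $\sigma_w$ respects the types of its pattern, and $\beta(v,w)\sigma=\beta(v\sigma,w\sigma)$. With Lemma 3, this proves the first two claims.

For every rule instance $l\mapsto l'$ and every $k$, there are $v,w$ such that
$$l ↯ k\equiv v ↯ w,\qquad l' ↯ k\equiv\beta(v,w).\tag{2}$$
For $(\beta^+)$, take $v=\lambda\{p_i\Rightarrow t_i ↯ k\}$. For $(\beta^-)$, take $w=K^0(\vec t)$ with $t_j=k$, and use (Rot) and (split).

The induction on depth used in Lemma 5(3) reduces the last claim to a root step. By (2) and Lemma 5(4), it remains to show $\kappa a.(v ↯ w)\to^+\kappa a.\beta(v,w)$. If $a\in v$, then
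$$\kappa a.(v ↯ w)\equiv\mathsf{case}\ w\ \{p_i\Rightarrow\kappa a.c_i\}\to\kappa a.\beta(v,w).$$
If $a$ lies in entry $t_j$ of $w$, let $l=K^j(\vec t)$ with $t_0=v$, and let $l\mapsto l'$. Then
$$\kappa a.(v ↯ w)\equiv t_j\{a\backslash l\}\to^+t_j\{a\backslash l'\}\equiv\kappa a.(t_j ↯ l')\equiv\kappa a.\beta(v,w).\qquad∎$$

**Proof of Proposition 8.** Let $I:X\multimap X$ be the identity, $r_0=b$, and $r_{n+1}=I\bullet r_n$. Then $r_n$ has a pre-reduction of length $n$.

For item 1, let $r_1\to^-r'$. Then $c\sim(\kappa a.c) ↯ r_1\to^-(\kappa a.c) ↯ r'\sim c$.

For item 2, let $h$ denote maximal pre-reduction length. A strong bisimulation preserves $h$. But $h((\kappa a.c) ↯ r_n)=h(\kappa a.c)+h(r_n)$, whereas $h(c\{a:=r_n\})\ge2h(r_n)$. These differ for large $n$. ∎

## Appendix B. Strong Normalization

Net reduction is finitely branching, so an SN net $N$ has a maximal reduction length $h(N)$. Summands reduce independently, so a net is SN exactly when its summands are.

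**Lemma 15.**

1. Gluing and substitution are monotone for $\sqsupseteq$. If $N\sqsupseteq N_1\rightsquigarrow N_1'$, then $N\rightsquigarrow N'\sqsupseteq N_1'$ for some $N'$.
2. If $N\rightsquigarrow N'$, then $N\cdot Q\rightsquigarrow^+N'\cdot Q$, and $N\{u:=B\}\rightsquigarrow^+N'\{u:=B\}$ for closed $B$. If $N$ is pointed, also $Q\{u:=N\}\rightsquigarrow^*Q\{u:=N'\}$.
3. Let a closed slice contain a cut whose box or coiterator, if any, is closed and has an SN nested net $B$. If the contractum $C$ is SN, so is the slice.

*Proof.* (1) Deleting wires and summands from the arguments of either operation only deletes wires and summands from the result. A cut of $N_1$ is also a cut of $N$, and contracta are built by these monotone operations.

(2) A cut survives gluing and substitution, and forming its contractum commutes with both. Contract it in each of the resulting copies. Since sums are non-empty, there is at least one copy in the first two claims.

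(3) Use induction on $h(B)+h(C)$, with $h(B)=0$ if there is no nested net. Contracting the given cut yields $C$. A cell has only one principal port, so any other step lies in $B$ or in the rest $R$. It yields a sum of slices of the same form.

A step in $B$ lowers $h(B)$ and, by (2), takes $C$ to a reduct in zero or more steps. For a coiterator this uses
$$B\{u:=W_B\}\rightsquigarrow^+B'\{u:=W_B\}\rightsquigarrow^*B'\{u:=W_{B'}\}.$$
After a step in $R$, item (2) shows that $C$ reduces in at least one step to the sum of the new contracta. In both cases the induction hypothesis applies to every summand. ∎

**Proof of Lemma 9.** In $\mathcal N(t)$, the ports of unit-typed variables are unwired, and so is the output if $t$ has a unit type. Induction on $t$ gives
$$\mathcal N(t\{a:=s\})=\mathcal N(t)\cdot\mathcal N(s),\quad\mathcal N(t\{u:=s\})=\mathcal N(t)\{u:=\mathcal N(s)\},\quad\mathcal N(t\{X:=B\})\sqsubseteq\mathcal N(t).\tag{3}$$
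The last is an inequality because a type substitution may create unit types.

The two sides of (Sym), (Rot) and (Abs) describe the same gluing, with an unwired output. The two sides of (U1) and (U2) describe the same juxtaposition. For (Prop), expand both sides by distributivity. A summand on either side consists of a choice of $i$ and $j$, a summand of $\mathcal N(t_{ij})$, and a summand of the part contributed by each frame. These are glued in the same way. The position of a binder $!u$ is immaterial, since $?u$ has the whole slice as its scope. So $\mathcal N$ is invariant under $\equiv$.

In particular, $(\kappa a.c) ↯ a\equiv c$ shows that $\mathcal N(\kappa a.c)$ is $\mathcal N(c)$ with its output removed and $a$ renamed to $o$.

For a root step, (2) with $k$ a fresh variable lets us consider $v ↯ w$. In $\mathcal N(v ↯ w)$, contract the cut in each summand with $i=i(w)$, and delete the other summands. By (3), the result is $\sqsupseteq\mathcal N(\beta(v,w))$. For a box this uses the description of $\mathcal N(\kappa a.c)$, and for a coiterator it uses $W_{\mathcal N(e)}\sqsupseteq\mathcal N(f_K)$. Contexts act on nets by gluing, summing, nesting and binding names, all of which preserve $\rightsquigarrow^+$ and $\sqsupseteq$. ∎

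**The interpretation is well defined.** The set $\{\varepsilon\}^\perp=[\![\bot]\!]$ consists of all SN closed pointed slices. If $\mathcal Y$ is a non-empty subset of it, then $\mathcal Y^\perp$ and $\mathcal Y^{\perp\perp}$ are candidates. By Lemma 15, every candidate consists of SN slices, contains $\varepsilon$, and is downward closed for $\sqsubseteq$. Candidates are closed under non-empty intersections and have a greatest element, so they form a complete lattice.

Suppose that $\vec x$ are SN closed slices and that the nested net of $K$, if any, is SN. Then $K(\vec x)$ is SN. Indeed, each step lies in one of these components and lowers the sum of their heights in every resulting summand. The same argument applies to $\mathsf{in}_i(x)\cdot\overline{\mathsf{in}}_j(y)$ for $i\ne j$.

Induction on the size of $A$ now shows that $[\![A]\!]$ is a candidate, monotone in $\rho(X)$ when $X^\perp$ is not free in $A$ and antitone when $X$ is not. Thus $\Phi$ is monotone and has a greatest fixed point. The same induction gives $[\![A[B]]\!]=[\![A]\!]_{X\mapsto[\![B]\!]}$.

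**Proof of Theorem 10.** Use induction on the typing derivation, one summand at a time. Deleted wires may be ignored, by downward closure. Variables and $\star$ are immediate. A contradiction glues orthogonal slices, so it is SN and belongs to $[\![\bot]\!]$.

*Constructors.* We claim that the cell for $K$, after applying $\theta$, satisfies
$$K(x_1,\dots,x_n)\perp x_0\qquad\text{whenever }x_i\in[\![A_i]\!]\text{ for }0\le i\le n.$$
This settles $K^j(\vec t)$ for every $j$, by taking $x_j$ as the test.

For $\mathsf{pair}$, $\mathsf{in}_i$ and $\mathsf{pack}$, the slice $K(\vec x)$ is a generator of $[\![P]\!]$. For $\mathsf{top}$ it is SN. For a box of type $!A$, the induction hypothesis says that the nested net is orthogonal to $[\![A^\perp]\!]$, so the box is again a generator.

For a coiterator, put $B=\mathcal N(e)\theta$. The induction hypothesis says that, for every candidate $\mathcal X$,
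$$W\subseteq[\![S\multimap X]\!]_{X\mapsto\mathcal X},\quad x\in[\![S]\!]\quad\Longrightarrow\quad B\{u:=W\}\cdot x\subseteq[\![G]\!]_{X\mapsto\mathcal X}.\tag{4}$$
Taking $W=x=\varepsilon$ shows that $B$ is SN. Hence
$$\mathcal X:=\{\mathsf{coit}[u.B](x)\mid x\in[\![S]\!]\}^{\perp\perp}$$
is a candidate. For $x\in[\![S]\!]$ and $y\in\mathcal X^\perp$, the slice $W_B\cdot\mathsf{pair}(x,y)$ has the SN contractum $\mathsf{coit}[u.B](x)\cdot y$. By Lemma 15(3), we may take $W=W_B$ in (4).

For $y\in[\![G]\!]_{X\mapsto\mathcal X}^\perp$, the contractum of $\mathsf{coit}[u.B](x)\cdot\mathsf{out}(y)$ is then SN by (4). Lemma 15(3) gives $\mathsf{coit}[u.B](x)\in\Phi(\mathcal X)$. Thus $\mathcal X\subseteq\Phi(\mathcal X)$, and so $\mathcal X\subseteq[\![\nu X.G]\!]$.

*Abstractions.* By induction, the net of each branch is SN under every compatible extension of $\rho,\theta$ to its pattern. If $P=\nu X.G$, a summand is therefore $\mathsf{out}(y)$ with $y\in[\![G[P]]\!]^\perp$. This is orthogonal to $\Phi([\![P]\!])=[\![P]\!]$.

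For the other types, test a summand against a generator of $[\![P]\!]$. If the two cells form a cut, its contractum is a subsum of the net of a branch under a compatible extension, so Lemma 15(3) applies. Otherwise we have mismatched injections with SN components, a case treated above.

*Cases.* Test against $y\in[\![C]\!]^\perp$. The result is the gluing of $\mathcal N(r)\theta$ with the net of $\lambda\{p_i\Rightarrow t_i ↯ b\}$ under $\theta,b\mapsto y$. The first is contained in $[\![P]\!]$. The branches of the second are SN under all compatible extensions, so the preceding argument puts it in $[\![P]\!]^\perp$. For $P=1$ this holds directly, since $[\![1]\!]^\perp=[\![\bot]\!]$.

Finally, let $\theta$ send every variable to $\varepsilon$. By Lemma 15(2), $\mathcal N(t)$ is SN. By Lemmas 9 and 15(1), $t\to s$ implies $h(\mathcal N(t))>h(\mathcal N(s))$. ∎

## Appendix C. Confluence and Decidability

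Repeated use of (Prop) and (Sym) gives
$$T\bowtie U\equiv U\bowtie T,\qquad M\langle T_j\rangle_j\bowtie U=M\langle T_j\bowtie U\rangle_j,\qquad(T\bowtie U)\sigma\equiv T\sigma\bowtie U\sigma.\tag{5}$$
In the last equation, a variable leaf may become a case tree. Its leaves are not underlined, so (Prop) still applies. Distributing over leaves also gives
$$|T| ↯|U|\twoheadrightarrow T\bowtie U,\quad\text{with }\equiv\text{ if }T\text{ or }U\text{ has no underline.}\tag{6}$$

Write $T\approx T'$ if $T\bowtie U\equiv T'\bowtie U$ for every marked $U$ of the dual type with disjoint linear variables. Taking $U=b$ and using Lemma 5(4), we see that $T\approx T'$ implies $|T|\equiv|T'|$. On terms without underlines, $\approx$ and $\equiv$ coincide. By (5), case frames and $\bowtie$ respect $\approx$.

**Lemma 16.** Replacing immediate subterms of an underlined introduction by equivalent terms preserves $\approx$. If $F$ is a frame of an introduction and $M$ is as in (Prop), then
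$$\underline{F\langle M\langle t_{ij}\rangle_j\rangle_i}\approx M\langle\underline{F\langle t_{ij}\rangle_i}\rangle_j.$$

*Proof.* By (5), it suffices to test against a leaf. If that leaf is not underlined, use (6). Otherwise we compare commands of the form $\beta(v,w)$. The first claim holds because substitution and $\kappa$ respect $\equiv$.

For the second, if $F$ is an abstraction frame, then $\sigma_w$ leaves $M$ untouched, and the two commands are equal. If $F$ is a constructor frame, then $\beta(v,F\langle s\rangle)=\beta(v,F\langle b\rangle)\{b:=s\}$, and Lemma 5(1) applies. ∎

**Proof of Theorem 11.** We first show that $t\equiv s$ implies $D(t)\approx D(s)$. For every $U$,
$$\begin{aligned}
D(t ↯ s)\bowtie U&\equiv(D(t)\bowtie D(s)) ↯|U|,\\
D(K^j(\vec t))\bowtie U&\equiv D(t_0)\bowtie\underline{w[\,|U|\,]}\qquad(j\ge1),\\
D(\mathsf{case}\ r\ \{p_i\Rightarrow t_i\})\bowtie U&\equiv D(r)\bowtie\underline{\lambda\{p_i\Rightarrow D(t_i)\bowtie U\}}.
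\end{aligned}\tag{7}$$
The last underline is omitted when $P=1$. The first equation is (6), and the second follows from (6), (split) and (5). The third is checked at each leaf of $D(r)$, using (5) at an underlined leaf and (Abs) at any other.

Each clause of $D$ is an operation on the developments of the immediate subterms, and (7) remains valid for arbitrary marked terms in their place. By (7) and Lemma 16, these operations respect $\approx$. It remains to check the axioms. Marked terms of unit type have no underlines.

- **(Sym)** follows from (5).
- **(Rot).** By (7), both sides develop to $D(t_0)\bowtie D(K^0(\vec t))$, up to $\equiv$.
- **(Abs).** Take $U=\star$ in the third equation of (7), and use $c\bowtie\star\equiv c$ with Lemma 16.
- **(U1).** We have $D(t[\star:=\star])=D(t)[\star:=\star]\approx D(t)$.
- **(U2).** For $t,s:1$, (Prop) gives $D(t[\star:=s])\equiv d(t)[\star:=d(s)]$. Now apply (U2).

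For **(Prop)**, let $F^D$ be the operation with $D(F\langle t_i\rangle_i)=F^D\langle D(t_i)\rangle_i$. By (7), the command $F^D\langle T_i\rangle_i\bowtie U$ is built from the $T_i$ by four kinds of operation: erasing underlines, $↯$ with a fixed term, $\bowtie$ with a fixed marked term, and an underlined introduction frame. Each respects $\approx$ and commutes with case frames and substitutions, by (Prop), (5) and Lemma 16. Hence
$$F^D\langle M'\langle T_{ij}\rangle_j\rangle_i\approx M'\langle F^D\langle T_{ij}\rangle_i\rangle_j,\qquad F^D\langle T_i\sigma\rangle_i\approx(F^D\langle T_i\rangle_i)\sigma.\tag{8}$$
Here $M'$ satisfies the side condition of (Prop), and $\sigma$ neither acts on $F$ nor is captured by it. For the second equation we rename the domain of $\sigma$ apart from the test $U$.

By definition, $M^D\langle T_j\rangle_j=L\langle T_{j(n)}\sigma_n\rangle_n$. The tree $L$, the indices $j(n)$ and the substitutions $\sigma_n$ depend only on $M$, and each $\sigma_n$ acts only on pattern variables of $M$. Applying (8) along $L$ gives
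$$F^D\langle M^D\langle T_{ij}\rangle_j\rangle_i\approx L\langle(F^D\langle T_{i,j(n)}\rangle_i)\sigma_n\rangle_n=M^D\langle F^D\langle T_{ij}\rangle_i\rangle_j.$$
This proves invariance.

Next, any term former applied to erasures of marked terms reduces to the erasure of the corresponding clause of $D$. For $↯$ this is (6). For a case, distribute over the leaves of the scrutinee and use $(\beta^+)$. For $K^j$ with $j\ge1$, the term is equivalent to $\kappa b.(|T_0| ↯ w[b])$, so (6) and Lemma 7 apply. Induction on $t$ gives $t\twoheadrightarrow d(t)$.

The same induction shows that $t\to^-s$ implies $s\twoheadrightarrow d(t)$, once root steps are checked. These require
$$t_{i(w)}\sigma_w\twoheadrightarrow d(t_{i(w)})\sigma_{d(w)},\qquad\kappa b.\beta(v,w)\twoheadrightarrow\kappa b.\beta(d(v),d(w)).$$
Both follow from Lemma 7, since each immediate subterm $r$ of $v$ or $w$, and each branch $r$, reduces to $d(r)$. Invariance of $d$ extends the conclusion from $\to^-$ to $\to$. ∎

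**Proof of Proposition 12.** Consider the *cleaning* rules, which rewrite
$$t[\star:=\star]\text{ to }t,\qquad\star[\star:=s]\text{ to }s,\qquad c ↯\star\text{ and }\star ↯ c\text{ to }c.$$
They are valid equivalences and decrease size. Their only overlap is $\star[\star:=\star]$, where they agree. So every term has a unique clean form.

Call a node *essential* unless it is $\star$, $↯$, or a case with pattern $\star$. Let $E$ count the cells and ports of $\mathcal N(t)$ over all summands and depths. Each essential node accounts for its own cell in some summand or, if it is an occurrence of a linear variable, for its own port. By Lemma 9, every term equivalent to $t$ has at most $E$ essential nodes.

In a clean term with $e$ essential nodes, each $\star$ is the root or one of the at most three children of an essential node. So there are at most $3e+1$ occurrences of $\star$ and at most $4e+1$ childless nodes. The other inessential nodes are binary, so the size is at most $8e+1$.

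Now take one axiom step within the class of $t$. Clean its context, treating the hole as a variable, and clean the subterms instantiating the axiom. The result is another axiom step whose sides have the same clean forms as before. Each side consists of at most eight clean pieces joined by at most three nodes, so its size is at most $8E+19$.

Therefore $t\equiv s$ exactly when their clean forms are connected by axiom and cleaning steps through terms of at most that size. These terms use only the free variables and type annotations of $t$, up to renaming of bound variables. There are finitely many, so the search terminates.

By Theorem 11, $t\equiv d(t)$ if $t$ is normal, and $t\to^+d(t)$ otherwise. By Theorem 10, iterating $d$ reaches a term equivalent to its own development, and such a term is normal. By confluence, comparing normal forms decides conversion. ∎

## Appendix D. Translations

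**Proof of Proposition 13.** No axiom or rule leads out of the $\mathsf{MELL}$ fragment. On that fragment, Def. 2 agrees clause by clause with [4]. The equivalence of [4] is generated by (Prop), (U1), (U2) and (split), all of which hold here.

Conversely, our other axioms follow from (split) and (U1):

- $c=a ↯ s$ gives (Sym);
- $c=K^i(\vec t) ↯ t_i$, with $a$ in place of $t_j$, gives (Rot);
- $c=a$ gives $\star ↯ r\equiv r$, after which $c=\mathsf{case}\ a\ \{p\Rightarrow c'\}$ gives (Abs).

The nine pre-reduction rules of [4] allow case frames around their introductions, and (Prop) moves these outside the redex. What remains are two instances of $(\beta^+)$, two of $(\beta^-)$, and five of $v ↯ w\to\beta(v,w)$ up to (Sym). The first four are all the instances of our rules in the fragment. ∎

**Lemma 17 (Functoriality).** Suppose that $\vec X$ occur only positively in $G$, and that $\Delta;b:B_i\vdash f_i:C_i$ for each $X_i$. Then $\Delta;a:G[\vec B]\vdash g:G[\vec C]$ for some $g$.

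*Proof.* Use induction on the size of $G$. If $G=X_i$, use $f_i$. If no $X_i$ occurs, use $a$. For $\otimes$, $\oplus$, $\exists$ and $!$, take a case on $a$, apply the induction hypothesis to the pattern variables, and rebuild the constructor.

For $G=\nu Y.G'$, use a coiterator with seed type $S=G[\vec B]$ and body $g'[\mathsf{out}\,b:=a]$. Here $g'$ is given by the induction hypothesis for $G'$, with the additional map $u\bullet(-)$ from $S$ to $Y$.

For the dual connectives, apply the cases just proved to $G^\perp[\vec X^\perp]$ and the maps $f_i\{b\backslash b'\}$. This gives a map from $G[\vec C]^\perp$ to $G[\vec B]^\perp$. Contra-substitute once more. ∎

**Lemma 18.** Cut-free provability has the following closure properties.

1. From $\vdash\Sigma,\bot$ we obtain $\vdash\Sigma$. From $\vdash\Sigma,1$ and $\vdash\Pi$ we obtain $\vdash\Sigma,\Pi$.
2. Let $Q=S\otimes X^\perp$, with $X$ not free in $S$. From $\vdash\Sigma,?Q$ we obtain $\vdash\Sigma[S]$.

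*Proof.* (1) Erase the ancestors of $\bot$, or replace those of $1$ by $\Pi$. An axiom on the unit becomes a $1$-rule or a $\bot$-rule, respectively. In the second case, a $1$-rule becomes the given proof of $\Pi$. No ancestor lies in a context restricted to $?$-formulae.

(2) We prove more. Let $\Xi$ consist of copies of $?Q$, copies of $Q$, and $l$ copies of $X^\perp$. From cut-free proofs of $\vdash\Sigma,\Xi$ and of $\vdash\Pi_m,S$ for $1\le m\le l$, we build one of $\vdash\Sigma[S],\Pi_1,\dots,\Pi_l$. Use induction on the first proof, with fresh eigenvariables.

Rules acting on $\Sigma$ are copied. In a restricted context, $\Xi$ contributes only copies of $?Q$, which disappear. Weakening, dereliction and contraction on $?Q$ are omitted. An axiom with a formula in $\Xi$ becomes the given proof of $\vdash\Pi_1,S$, or the identity proof of $S\multimap S$ or of $!(S\multimap S)$.

For a tensor rule introducing $Q$, apply the induction hypothesis to its first premise. The result has the form $\vdash\Pi,S$. Use it as the proof assigned to the new $X^\perp$ in the second premise. ∎

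**Proof of Proposition 14.** The implication (4)⇒(1) is trivial, and (2)⇒(3) follows from Theorem 10 and Lemma 7.

*(1)⇒(2).* From a proof of $\vdash B_1,\dots,B_n$ we build a command in linear variables of types $B_i^\perp$. Let $z$ correspond to the principal formula. Let $c,c',c_i$ be the commands of the premises, with active variables $a,b$. Put $\hat u:=\mathsf{box}[b.\,u ↯ b]^0$.

| Rule | Command |
|---|---|
| axiom; cut | $a ↯ b$; $\ (\kappa a.c) ↯(\kappa b.c')$ |
| $1$ | $z$ |
| $\otimes,\oplus,\exists$ | $z ↯ K^0(-,\kappa a.c,\dots)$ |
| $\top$ | $z ↯\mathsf{top}^0(-,t)$, with $t$ a tuple of the other variables, or $\star$ |
| $\bot,⅋,\&,\forall,\mu$ | $\mathsf{case}\ z\ \{p_i\Rightarrow c_i\}$ |
| weakening; dereliction | $c[!u:=z]$; $\ c\{a:=u\}[!u:=z]$ |
| contraction | $c\{a:=\hat u,b:=\hat u\}[!u:=z]$ |

For promotion and $\nu$, replace each variable $z_m$ of the $?$-context by $\hat u_m$, and surround the final command with $[!u_m:=z_m]$. Promotion is then $z ↯\mathsf{box}[a.c]^0$.

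For $\nu$, the second premise gives a term from $S$ to $G[S]$. Compose it with the map from $G[S]$ to $G$ that Lemma 17 provides for $u:S\multimap X$. This is the body of a coiterator $K$. Take $z ↯ K^0(-,\kappa a.c)$, with $c$ from the first premise.

To obtain (2), apply $\kappa$ at the variable corresponding to $A$, and substitute the terms $\hat u$ for the variables corresponding to $?\Delta^\perp$.

*(3)⇒(4).* Call a term *neutral* if none of its leaves is an introduction. Terms of type $1$, $\bot$ or $0$ are always neutral. In a normal term, the following are neutral: every scrutinee, the entry $t_0$ of every $K^j$ with $j\ge1$, and at least one side of every $↯$. Otherwise (Prop) would expose a redex or a contradiction $v ↯ w$.

For normal $t$ with $\Delta;\Gamma\vdash t:A$, put $\Theta_t={?\Delta^\perp},\Gamma^\perp$. We prove simultaneously, by induction on $t$ and for cut-free provability:

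- (i) $\vdash\Theta_t,A$;
- (ii) if $t$ is neutral and $\vdash\Sigma,A^\perp$, then $\vdash\Theta_t,\Sigma$.

For neutral terms, (ii) and an axiom give (i). For a command $c$, (ii) and the rule for $1$ give $\vdash\Theta_c$. We weaken and contract $?\Delta^\perp$ without mention.

- **Variables and $\star$.** Claim (ii) is immediate for $a$, is dereliction for $u$, and is Lemma 18(1) for $\star$.
- **Contradictions.** Apply (ii) for the neutral side to the proof given by (i) for the other. This gives $\vdash\Theta_t$. Conclude by Lemma 18(1).
- **$K^0(\vec t)$.** Apply the sequent rule of $K$ to the proofs for its entries and body. For a coiterator, the body gives $\vdash{?\Delta^\perp},?(S\otimes X^\perp),S^\perp,G$. Lemma 18(2) turns this into the second premise of the $\nu$-rule.
- **$K^j(\vec t)$ with $j\ge1$.** Apply the same sequent rule, using the given $\vdash\Sigma,A_j$ for the missing entry. Then apply (ii) for $t_0$.
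- **Abstractions.** Apply the rule for $P^\perp$ to the sequents $\vdash\Theta_{c_i}$. For $P={!B}$ no rule is needed.
- **Cases.** Apply (i) to the branches when proving (i), and (ii) when proving (ii). Introduce $P^\perp$ by its rule as above, and apply (ii) for the scrutinee. ∎
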